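\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\begin{document}

\begin{center}
{\bf\LARGE Flipped $\mathbf{g_\mu-2}$ with a 125 GeV Higgs Boson}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\centerline{\bf ABSTRACT}
\vspace{0.2cm}

{\small
A previous scan of the minimal flipped SU(5) GUT found supersymmetric contributions to the muon anomalous magnetic moment up to $\Delta a_\mu=150\times10^{-11}$ for $m_h=122$~GeV, but at most $25\times10^{-11}$ for $m_h>124$~GeV. We show analytically that the model does not impose this trade-off. In a region with very heavy Higgsinos and aligned lepton Yukawa matrices, it gives $m_h=125.1$~GeV together with $\Delta a_\mu$ as large as $500\times10^{-11}$, and gives $250\times10^{-11}$ with both smuons above 700~GeV. The flipped relation between the top and neutrino Yukawa couplings makes the left-handed stau heavy. A closed-form bound on the tree-level bounce action then shows that the electroweak vacuum is long-lived. The region is finely tuned. Within it, present $g_\mu-2$ data test smuon masses of almost 900~GeV, beyond the LHC limits.}

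\vspace{0.3in}

\section{Introduction}

For two decades the anomalous magnetic moment of the muon, $a_\mu\equiv(g_\mu-2)/2$, was a leading argument for light superpartners. In 2021 the measurement exceeded the data-driven Standard Model prediction by $(251\pm59)\times10^{-11}$~\cite{old}. The final Fermilab result and the lattice-based prediction differ by only $(38\pm63)\times10^{-11}$, although the tensions among the data-driven evaluations remain unexplained~\cite{new}. To use $a_\mu$ either as a signal or as a constraint, one must know how large a contribution $\Delta a_\mu$ a model can make once the Higgs mass is imposed.

Ellis, Evans, Nagata, Nanopoulos and Olive studied this question in flipped SU(5) (FSU(5))~\cite{EENNO,EENNO2}, where the bino and the right-handed sleptons have independent masses. Their best generic point has $\Delta a_\mu=150\times10^{-11}$, a 101~GeV smuon and $m_h=122$~GeV.\footnote{They found about $220\times10^{-11}$ in an exceptional region where the smuon is lighter than 100~GeV and lies within 2~GeV of the neutralino.} For $m_h>123\,(124)$~GeV their maximum drops to $71\,(25)\times10^{-11}$.

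Larger values have been obtained by giving up some of the relations of this model. Ref.~\cite{LLMN} adds fields that split the wino from the gluino. Ref.~\cite{EOS} finds about $200\times10^{-11}$ with non-unified gaugino masses, and $240\times10^{-11}$ with generation-dependent sfermion masses. If the staus are simply assumed to be heavy, TeV-scale smuons can suffice~\cite{EHKY,CMoS}.

The work closest to ours is Higgs mediation~\cite{HM,CHYY,NY}, in which large negative Higgs mass-squared parameters lift the third generation radiatively. We borrow that mechanism. With three independent gaugino masses it gives, for example, $226\times10^{-11}$ for smuons of 661 and 728~GeV~\cite{NY}. In that analysis the neutrino Yukawa contribution to the stau mass is subdominant, and $m_{H_u}^2\simeq m_{H_d}^2$ is needed to control the hypercharge $D$-term.

Here we keep the field content of~\cite{EENNO}, the unification of the wino and gluino masses, and generation-independent soft terms. We use two consequences of the flipping. The matter multiplets can cancel the hypercharge $D$-term of unequal Higgs masses, and one neutrino Yukawa coupling equals that of the top quark. Together they allow a long-lived vacuum with $m_h=125.1$~GeV and
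\begin{equation}
\Delta a_\mu\simeq500\times10^{-11}\quad(m=550~{\rm GeV}),\qquad
\Delta a_\mu\simeq250\times10^{-11}\quad(m=750~{\rm GeV}),
\end{equation}
where $m$ is the common soft mass of the smuons. The first value is twenty times the maximum found in~\cite{EENNO} for $m_h>124$~GeV. We use one-loop renormalization-group equations (RGEs), one-loop matching for $m_h$, and the tree-level potential for tunnelling. All numbers were evaluated by hand, without a spectrum code.

\section{Recap of the Model and its Renormalization}

Each generation of FSU(5)~\cite{FSU5} consists of $F({\bf10})=\{Q,D^c,N^c\}$, $\bar f(\bar{\bf5})=\{U^c,L\}$ and a singlet $E^c$. At $M_{GUT}\simeq10^{16}$~GeV the boundary conditions are~\cite{EENNO}
\begin{gather}
m_Q^2=m_D^2=m_N^2=m_{10}^2,\qquad m_U^2=m_L^2=m_5^2,\qquad m_E^2=m_1^2,\nonumber\\
m_{H_u}^2=m_{h_2}^2,\qquad m_{H_d}^2=m_{h_1}^2,\qquad M_2=M_3=M_5,\qquad y_\nu=y_t ,
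\label{bc}
\end{gather}
with a universal trilinear term $A_0$. The bino mass $M_1$ is free, since it depends on the U(1)$_X$ gaugino mass $M_{X1}$. Negative mass-squared inputs are allowed, as in~\cite{EENNO}. The Higgs soft masses are traded for $\mu$ and $M_A$ using the low-scale conditions
\begin{equation}
m_{H_u}^2=-\mu^2+M_A^2\cos^2\beta,\qquad m_{H_d}^2=-\mu^2+M_A^2\sin^2\beta ,
\label{ewsb}
\end{equation}
in which $M_Z^2$ has been neglected.

The coupling $\lambda_6F\bar H\phi$ to the GUT Higgs field $\bar H$ pairs each $N^c$ with a singlet $\phi$. We decouple the third $N^c$ at $1.7\times10^{13}$~GeV, corresponding to $\lambda_6\sim10^{-3}$ as in the benchmark of~\cite{EENNO}. We assume that the neutrino and charged-lepton Yukawa matrices and $\lambda_6$ are diagonal in one basis, so that lepton mixing comes from the singlet mass matrix.\footnote{This is allowed by the superpotential, but it is a restriction, and it differs from the choice made for proton decay in~\cite{EENNO,EENNO2}. Misalignment would induce $\mu\to e\gamma$~\cite{NY}. With alignment, and $\lambda_6$ proportional to the up-type Yukawa matrix, the induced $\tilde e$--$\tilde\mu$ mixing term is at most of order $y_u^2\mu^2\sim1$~GeV$^2$.}

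The hypercharge $D$-term enters the RGEs through ${\cal S}={\rm Tr}(Ym^2)$. From (\ref{bc}),
\begin{equation}
{\cal S}=m_{h_2}^2-m_{h_1}^2+6m_{10}^2-9m_5^2+3m_1^2 .
\label{S}
\end{equation}
In conventional SU(5) the matter terms cancel identically. Here they do not, and we choose $m_{10}$ so that ${\cal S}=0$. One-loop running preserves this condition.

We match to the Standard Model at $\tilde m=100$~TeV. For $m_h=125.10(14)$~GeV, $m_t=172.4(7)$~GeV and $\alpha_s(M_Z)=0.1179(10)$, its couplings at that scale are~\cite{HZ}
\begin{gather}
g'=0.3722,\quad g=0.6164,\quad g_s=0.8711,\quad g_t=0.7115,\quad g_b=0.0110,\quad g_\tau=0.01026,\nonumber\\
\lambda_{\rm SM}=0.0999\pm0.0048 .
\label{SM}
\end{gather}
We normalize the potential as $\frac{\lambda}{2}(|h|^2-v^2)^2$ with $v=174$~GeV, so our $\lambda$ is twice that of~\cite{HZ}.

Let $u=\ln(Q/\tilde m)/8\pi^2$, where $Q$ is the renormalization scale. The GUT scale is at $u=0.32$, and $y_\nu$ is switched off below $u=0.24$. Including the thresholds~\cite{BGSS} for the spectrum found below, the MSSM gauge couplings are
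\begin{equation}
g_1^{-2}=4.28-6.6u,\qquad g_2^{-2}=2.58-u,\qquad g_3^{-2}=1.28+3u ,
\end{equation}
and $M_a\propto g_a^2$. We will have $\tan\beta\simeq4$ and $M_1\ll M_5$. We therefore drop $y_b$ and $M_1$ from the RGEs, and keep $y_\tau$ only in the stau masses. With a prime denoting $d/du$, the RGEs are~\cite{MV}
\begin{align}
(\ln y_t^2)'&=6y_t^2+y_\nu^2-\tfrac{16}{3}g_3^2-3g_2^2-\tfrac{13}{15}g_1^2,\nonumber\\
(\ln y_\nu^2)'&=3y_t^2+4y_\nu^2-3g_2^2-\tfrac35g_1^2,\nonumber\\
A_t'&=6y_t^2A_t+y_\nu^2A_\nu+\tfrac{16}{3}g_3^2M_3+3g_2^2M_2,\nonumber\\
A_\nu'&=3y_t^2A_t+4y_\nu^2A_\nu+3g_2^2M_2 .
\label{rge}
\end{align}

For each Yukawa coupling $y_f$, let $-\sigma_f$ be the sum of $A_f^2$ and the soft masses squared of the three fields it couples. Define
\begin{equation}
I_f(u)=\int_u^{0.32}y_f^2\sigma_f\,du,\qquad G_3=\tfrac89(M_3^2-M_5^2),\qquad G_2=\tfrac32(M_5^2-M_2^2).
\end{equation}
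For ${\cal S}=0$ the soft masses are then
\begin{align}
m_{Q_3}^2&=m_{10}^2+G_3+G_2+I_t, & m_{L_3}^2&=m_5^2+G_2+I_\nu+I_\tau,\nonumber\\
m_{U_3}^2&=m_5^2+G_3+2I_t, & m_{E_3}^2&=m_1^2+2I_\tau,\nonumber\\
m_{D_3}^2&=m_{10}^2+G_3, & m_{N_3}^2&=m_{10}^2+2I_\nu,\nonumber\\
m_{H_u}^2&=m_{h_2}^2+G_2+3I_t+I_\nu, & m_{H_d}^2&=m_{h_1}^2+G_2 .
\label{masses}
\end{align}
The first two generations obey the same formulae without the $I_f$. Adding the appropriate entries gives
\begin{equation}
\sigma_t=\sigma_0-2G_3-2G_2-A_t^2-6I_t-I_\nu,\qquad
\sigma_\nu=\sigma_0-2G_2-A_\nu^2-3I_t-4I_\nu .
\label{sigma}
\end{equation}
Because of the flipping, both start from the same value, $\sigma_0=-(m_{h_2}^2+m_{10}^2+m_5^2)$.

For large $\mu$, Eq.~(\ref{ewsb}) makes $\sigma_0$ positive and of order $\mu^2$. The stop masses, the left-handed stau mass and the smuon mixing then all grow in proportion to $\mu$, while the diagonal smuon masses remain free. A heavier Higgs boson thus goes together with larger smuon mixing.

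\section{Results at Large $\mu$}

We consider the region
\begin{gather}
\mu=210~{\rm TeV},\qquad M_A=0.85\,\mu,\qquad M_5=0.1\,\mu,\qquad A_0=0,\qquad{\cal S}=0,\nonumber\\
3.5\le\tan\beta\le4.5 .
\label{region}
\end{gather}
The remaining inputs $M_{X1}$, $m_5^2$ and $m_1^2$ are chosen to give the low-energy values
\begin{equation}
M_1=450~{\rm GeV},\qquad m_{\tilde\mu_L}=m_{\tilde\mu_R}\equiv m\in[550,1500]~{\rm GeV}.
\label{light}
\end{equation}
By (\ref{masses}) this requires $m_5^2\simeq-G_2(0)$ and $m_1^2\simeq0$, on the scale of $\mu^2$. The region lies outside the scan of~\cite{EENNO}, which had $\mu\le5$~TeV and $m_5^2\ge-(0.5~{\rm TeV})^2$.

\subsection{The spectrum}

Table~\ref{tab:rg} solves Eqs.~(\ref{rge})--(\ref{sigma}) for $\tan\beta=4$ by the trapezoidal rule, so each column can be checked from its neighbour. The main integrand, $y_t^2\sigma_t$, stays between $0.26\mu^2$ and $0.29\mu^2$, which is why four steps suffice.

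\begin{table}[ht]
\centering
\begin{tabular}{|c|ccccc|}
\hline
$u$ & 0 & 0.08 & 0.16 & 0.24 & 0.32\\
\hline
$y_t^2$ & 0.530 & 0.440 & 0.365 & 0.301 & 0.251\\
$y_\nu^2$ & -- & -- & -- & 0.246 & 0.251\\
$-A_t$ & 0.123 & 0.090 & 0.059 & 0.030 & 0\\
$-A_\nu$ & -- & -- & -- & 0.009 & 0\\
$G_3$ & 0.0183 & 0.0104 & 0.0055 & 0.0023 & 0\\
$G_2$ & 0.0035 & 0.0027 & 0.0019 & 0.0010 & 0\\
$\sigma_t$ & 0.487 & 0.640 & 0.794 & 0.942 & 1.105\\
$\sigma_\nu$ & -- & -- & -- & 0.954 & 1.105\\
$I_t$ & 0.0899 & 0.0683 & 0.0454 & 0.0225 & 0\\
$I_\nu$ & 0.0205 & 0.0205 & 0.0205 & 0.0205 & 0\\
\hline
\end{tabular}
\caption{\it Solution of the one-loop RGEs, in units where $\mu=1$.}
\label{tab:rg}
\end{table}

To verify the boundary conditions, set $\mu=1$. Eq.~(\ref{ewsb}) gives $m_{H_u}^2=-0.9575$ and $m_{H_d}^2=-0.320$. Eq.~(\ref{masses}) then gives $m_{h_2}^2=-1.251$, $m_{h_1}^2=-0.3235$ and $m_5^2=-0.0035$. The condition ${\cal S}=0$ fixes $m_{10}^2=0.149$. Hence $\sigma_0=1.105$, as used in the table. At $u=0$ we obtain
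\begin{gather}
m_{Q_3}^2=0.261,\qquad m_{U_3}^2=0.195,\qquad m_{L_3}^2=0.0205,\nonumber\\
m_{Q_{1,2}}^2=0.171,\qquad m_D^2=0.168,\qquad m_{U_{1,2}}^2=0.015 .
\label{spec}
\end{gather}
In particular $\sqrt{m_{Q_3}m_{U_3}}=0.475\mu=100$~TeV, which is the matching scale. Varying $\tan\beta$ within (\ref{region}) changes these masses by about one percent.

Since the spectrum is hierarchical, we must check that loops of heavy particles do not upset its lighter part. There are three cases.

\emph{Smuons, selectrons and bino.} Two-loop running and thresholds shift the slepton masses squared by generation-independent amounts of order $10^{-3}\mu^2$, and they also shift $M_1$. These shifts are absorbed into $m_5^2$, $m_1^2$ and $M_{X1}$, which are defined by (\ref{light}). Their feedback on (\ref{spec}) is of order $10^{-3}\mu^2$.

\emph{Right-handed up and charm squarks.} The leading two-loop term is~\cite{MV}
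\[
(m_U^2)'\supset\frac{g_3^4}{6\pi^2}\,{\rm Tr}(2m_Q^2+m_U^2+m_D^2).
\]
The trace runs from $1.33\mu^2$ at the GUT scale to $1.94\mu^2$ at $\tilde m$, and the resulting shift is $-0.003\mu^2$. Thus $m_{U_{1,2}}^2\simeq0.012\mu^2$ remains positive.

\emph{Right-handed stau.} Eq.~(\ref{masses}) gives $\sigma_\tau\simeq0.30\mu^2$ over most of the running. Also $y_\tau^2\propto g_2^{-6}g_1^{-6/11}$, so $\int y_\tau^2du=0.246\,y_\tau^2(0)$. Hence $2I_\tau=0.15\,y_\tau^2\mu^2$. Write $\ell_i=\ln(m_i^2/\tilde m^2)$. For $\cos^2\beta\ll1$, the one-loop effective potential in a $\tilde\tau_R$ background adds
\begin{equation}
\frac{y_\tau^2}{8\pi^2}\Big[M_A^2(\ell_A-1)+(\mu^2+m_{L_3}^2)(\ell_{L_3}-1)-2\mu^2(\ell_{\tilde H}-1)\Big]=-0.055\,y_\tau^2\mu^2 .
\end{equation}
The three terms come from the heavy Higgs doublet, the $L_3$ doublet and the Higgsinos. The net result is $m_{E_3}^2\simeq m^2+(0.3\,y_\tau\mu)^2$, so the lighter stau is heavier than 2~TeV.

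\subsection{The Higgs mass}

The Higgs mass is reproduced when
\begin{equation}
\lambda(\tilde m)=\tfrac14(g^2+g'^2)\,c^2+\frac{\delta}{16\pi^2},\qquad c\equiv\cos2\beta,
\end{equation}
equals $\lambda_{\rm SM}$ in (\ref{SM}). The one-loop threshold $\delta$ is given for general soft masses in Eqs.~(9)--(13) of~\cite{BGSS}. Table~\ref{tab:higgs} lists its parts, of which three are sizeable.

The first is stop mixing. Let $\tilde X=(A_t-\mu\cot\beta)^2/(m_{Q_3}m_{U_3})$, which is 0.62 for $\tan\beta=4$. For nearly degenerate stops,
\begin{equation}
\delta_{\rm mix}=\tilde X\Big[6g_t^4\big(1-\tilde X/12\big)+\tfrac14g_t^2(g^2+g'^2)(3c-c^2)\Big].
\end{equation}
The second consists of the sfermion logarithms, summed over generations:
\begin{equation}
\delta_{\rm log}=\frac{c^2}{12}\sum\Big[(3g^4+\tfrac13g'^4)\ell_Q+\tfrac83g'^4\ell_U+\tfrac23g'^4\ell_D+(g^4+g'^4)\ell_L+2g'^4\ell_E\Big].
\end{equation}
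For $m=750$~GeV the five sums of logarithms are $-0.4$, $-6.1$, $-0.9$, $-22.0$ and $-26.6$, giving $\delta_{\rm log}=-0.426c^2$. The splitting of the stops adds $0.017c$. The third is the gaugino--Higgsino loop, whose logarithmic and finite parts are $-0.39$ and $-0.17$ for $\tan\beta=4$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|rrr|}
\hline
$\tan\beta$ & 3.5 & 4.0 & 4.5\\
\hline
Scheme conversion (9) & $-0.12$ & $-0.12$ & $-0.12$\\
Stop mixing (10) & 0.91 & 0.76 & 0.65\\
Sfermion logarithms (10) & $-0.32$ & $-0.35$ & $-0.36$\\
Heavy Higgs doublet (10) & 0.02 & 0.02 & 0.02\\
Gaugino--Higgsino loops (11) & $-0.58$ & $-0.56$ & $-0.55$\\
Their effect on the gauge couplings (13) & 0.09 & 0.10 & 0.10\\
\hline
$\delta$ & 0.00 & $-0.15$ & $-0.26$\\
Tree-level $\lambda$ & 0.0934 & 0.1009 & 0.1064\\
$\lambda(\tilde m)$ & 0.0934 & 0.1000 & 0.1047\\
\hline
\end{tabular}
\caption{\it Matching of the Higgs quartic coupling for $m=750$~GeV. The equation numbers are those of~\cite{BGSS}.}
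\label{tab:higgs}
\end{table}

The last row crosses $\lambda_{\rm SM}=0.0999$ inside the interval. Including the uncertainty in (\ref{SM}), we find $m_h=125.1$~GeV at
\begin{equation}
\tan\beta=4.0^{+0.5}_{-0.4}.
\end{equation}
Moving the central solution out of (\ref{region}) would require an error of at least 0.75 in $\delta$. Varying $m$ over (\ref{light}) changes $\delta$ by less than 0.04. We estimate the omitted effects (two-loop thresholds, slepton and sbottom mixing, and two-loop shifts of the stop masses) at about 0.1 or less each.

\subsection{The muon magnetic moment}

The bino--smuon loop with left--right mixing dominates~\cite{Moroi,EHKY}. The same loop corrects the muon mass by a relative amount $\Delta_\mu$, which must be resummed~\cite{MMNS}. With $\xi=M_1^2/m^2$,
\begin{equation}
\Delta a_\mu=0.92\,\frac{g'^2}{16\pi^2}\,\frac{m_\mu^2M_1\,\mu\tan\beta}{m^4(1+\Delta_\mu)}\,f(\xi),\qquad
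\Delta_\mu=\frac{g'^2}{16\pi^2}\,\frac{M_1\,\mu\tan\beta}{m^2}\,j(\xi),
\label{amu}
\end{equation}
where
\begin{equation}
f(\xi)=\frac{1+4\xi-5\xi^2+2\xi(2+\xi)\ln\xi}{(1-\xi)^4},\qquad
j(\xi)=\frac{1-\xi+\xi\ln\xi}{(1-\xi)^2}.
\end{equation}
Here $g'^2=0.13$ is evaluated at the smuon mass, and the factor 0.92 is the leading QED logarithm~\cite{DG}. The smuon mass eigenvalues are given by
\[
m^2_{\tilde\mu_{1,2}}=m^2\mp\frac{m_\mu\,\mu\tan\beta}{1+\Delta_\mu}.
\]
The mixing term is at most $0.2m^2$, and it corrects (\ref{amu}) only at second order. The other one-loop diagrams contribute less than $10^{-11}$ in magnitude. We assign a 10\% uncertainty for the running of the bino and trilinear couplings below $\tilde m$~\cite{EHKY,CMoS}.

\begin{table}[ht]
\centering
\begin{tabular}{|r|ccc|r|rrr|}
\hline
 & & & & & \multicolumn{3}{c|}{$10^{11}\Delta a_\mu$ for $\tan\beta=$}\\
$m$ & $f$ & $j$ & $\Delta_\mu$ & $m_{\tilde\mu_1}$ & 3.5 & 4.0 & 4.5\\
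\hline
550 & 0.225 & 0.567 & 0.583 & 496 & 456 & {\bf 497} & 535\\
650 & 0.282 & 0.620 & 0.457 & 601 & 315 & {\bf 346} & 375\\
750 & 0.334 & 0.665 & 0.368 & 705 & 223 & {\bf 247} & 268\\
1000 & 0.446 & 0.745 & 0.232 & 963 & 104 & {\bf 116} & 127\\
1500 & 0.603 & 0.837 & 0.116 & 1473 & 30 & {\bf 34} & 38\\
\hline
\end{tabular}
\caption{\it Supersymmetric contribution to $a_\mu$. Masses are in GeV, and $\Delta_\mu$ and $m_{\tilde\mu_1}$ are given for $\tan\beta=4$.}
\label{tab:amu}
\end{table}

Table~\ref{tab:amu} shows the results. The uncertainty in the Higgs-mass condition moves $\Delta a_\mu$ by only about 10\%. The bino is the lightest supersymmetric particle in every row. The LHC slepton searches exclude masses up to about 700~GeV for a light neutralino, but they do not reach a neutralino mass of 450~GeV~\cite{LHC}. All the other sparticles are far above the present limits.

The 2021 central value of the discrepancy is reproduced for $m\simeq750$~GeV, and the present one for $m\simeq1.45$~TeV. The present $2\sigma$ upper limit, $164\times10^{-11}$, excludes $m\lesssim880$~GeV in this region.

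\subsection{The lifetime of the vacuum}

A large $\mu$ produces large cubic couplings, and the potential has charge- and colour-breaking regions deeper than our vacuum. We therefore bound the tunnelling rate in all Higgs and sfermion directions at once. The strategy of comparing the potential with a pure quartic is that of Sato and Takimoto~\cite{ST}, who applied it to a three-field stau potential. We neglect CKM mixing and the light-quark Yukawa couplings.

Let $h$ and $H$ be the light and heavy Higgs doublets. Define
\[
\eta^2=(|h|-v)^2+|H|^2,\qquad \rho^2=\sum_{\tilde f}|\tilde f|^2,\qquad \chi^2=\eta^2+\rho^2 ,
\]
and set $V=0$ in our vacuum. We first show that $V\ge-\kappa\chi^4$ with $\kappa=0.046$.

By gauge invariance we may align $h$ with its vacuum value. Each $D$-term satisfies $\frac12D^2\ge D_0D-\frac12D_0^2$, where $D_0$ is its vacuum value. This replaces the $D$-term potential by its usual contributions to the masses. The Higgs terms then make up a quadratic form. Stationarity of the vacuum makes $h$ a null direction of this form, which therefore equals $M_A^2|H|^2$ up to a negligible ${\cal O}(M_Z^2)$ shift of $M_A^2$.

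The quartic parts of the $F$-terms are non-negative. We discard all of them except $y_t^2w^2$, where $w\le|Q_3||U_3|$ is the norm of the colour-contracted doublet $Q_3U_3$. Since $(|h|^2+|H|^2)^{1/2}\le v+\eta$,
\begin{align}
V\ge{}&\sum_{\tilde f}m_{\tilde f}^2|\tilde f|^2+\Big[M_A^2|H|^2-2y_tY_t|H|w+y_t^2w^2\Big]\nonumber\\
&-2(v+\eta)\Big[T_t|Q_3||U_3|+T_b|Q_3||D_3|+\sum_{i=e,\mu,\tau}T_i|L_i||E_i|\Big].
\label{Vlow}
\end{align}
Here $T_t=y_t|A_t\sin\beta-\mu\cos\beta|$, $Y_t=\mu\sin\beta+A_t\cos\beta$, and $T_f=y_f(\mu^2+A_f^2)^{1/2}$ for $f=b,e,\mu,\tau$.

Minimizing the first bracket over $|H|$ and using $w\le\rho^2/2$ shows that it is at least $-k\rho^4$, where
\begin{equation}
k=\frac{y_t^2}{4}\left(\frac{Y_t^2}{M_A^2}-1\right)\le0.035 .
\end{equation}
We used $y_t^2\le0.55$ and $M_A<Y_t\le0.95\mu$.

For the remaining terms we use the following inequality. If $a,b\ge0$ and $\epsilon\equiv Tv/(m_am_b)<1$, then
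\begin{equation}
m_a^2a^2+m_b^2b^2-2T(v+\eta)ab\ \ge\ -r^2\eta^2(a^2+b^2),\qquad
r\equiv\frac{T}{(m_a+m_b)\sqrt{1-\epsilon}} .
\label{pair}
\end{equation}
To prove it, put $W=m_a^2a^2+m_b^2b^2$. Since $2Tvab\le\epsilon W$, the left side is at least
\[
(1-\epsilon)W-2T\eta ab\ \ge\ -\frac{T^2\eta^2a^2b^2}{(1-\epsilon)W}.
\]
The Cauchy--Schwarz inequality gives $(m_a+m_b)^2a^2b^2\le W(a^2+b^2)$, and (\ref{pair}) follows.

We apply (\ref{pair}) to disjoint sets of sfermions.
\begin{itemize}
\item \emph{Staus.} Here $T_\tau\simeq g_\tau\mu/\cos\beta\le0.048\mu$, $m_{L_3}=0.143\mu$ and $\epsilon<0.03$. Thus $r<0.35$, even if $m_{E_3}$ is omitted from the sum of masses.
\item \emph{Smuons.} Here $T_\mu=m_\mu\mu/[v\cos\beta\,(1+\Delta_\mu)]$. For $\Delta_\mu<1$ the product $m(1+\Delta_\mu)$ increases with $m$. The worst case is therefore $m=550$~GeV with $\tan\beta=4.5$, where $T_\mu=355$~GeV, $\epsilon=0.20$ and $r=0.36$. For selectrons $r$ is about 200 times smaller.
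\item \emph{Squarks.} Take $a=|Q_3|$, $b^2=|U_3|^2+|D_3|^2$ and $T=(T_t^2+T_b^2)^{1/2}\le0.30\mu$. The masses are $m_{Q_3}=0.51\mu$ and $\min(m_{U_3},m_{D_3})=0.41\mu$, so $r\le0.33$.
\end{itemize}
Summing, with $r=0.37$ and $k=0.035$,
\begin{equation}
V\ge-r^2\eta^2\rho^2-k\rho^4\ge-\kappa\chi^4,\qquad\kappa=\frac{r^4}{4(r^2-k)}=0.046 .
\end{equation}
The last step maximizes $r^2s(1-s)+ks^2$ over $s=\rho^2/\chi^2$.

Now consider any bounce~\cite{Coleman}, with scalar gradient term $K=\int\sum|D_\mu\Phi|^2d^4x$. The gauge-field action is non-negative and invariant under dilatations. Stationarity under dilatations then gives $\int V=-K/2$, so the action satisfies $S_E\ge K/2$. We have $|\partial\chi|^2\le\sum|D_\mu\Phi|^2$, and the sharp Sobolev inequality in four dimensions~\cite{Sobolev} reads $\int\chi^4\le\frac{3}{32\pi^2}(\int|\partial\chi|^2)^2$. Therefore
\begin{equation}
\frac K2\le\kappa\int\chi^4\le\frac{3\kappa}{32\pi^2}K^2,
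\qquad\hbox{so that}\qquad S_E\ge\frac{8\pi^2}{3\kappa}>570 .
\end{equation}
For a decay rate per unit volume of order $\mu^4e^{-S_E}$, survival to the present day requires $S_E>4\ln(\mu/H_0)\simeq435$. The vacuum is thus long-lived throughout the region.

This conclusion survives an increase of $\kappa$ to 0.060. Loop corrections, including the running of the soft masses at large fields, should change $\kappa$ by less than about 0.01, though we have not computed them. As in~\cite{EENNO,EGLOS}, we assume that cosmological evolution selects the electroweak vacuum.

The neutrino Yukawa coupling is essential here. Without $I_\nu$, the running masses would give $m_{L_3}+m_{E_3}\simeq0.7\,y_\tau\mu$ and $r\simeq1.5$. Numerical studies of the stau direction find rapid decay already for $r\gtrsim0.9$~\cite{EHKY}.

Table~\ref{tab:point} collects the parameters of one point.

\begin{table}[ht]
\centering\small
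\begin{tabular}{|ccc|}
\hline
\multicolumn{3}{|c|}{Inputs (masses in TeV)}\\
\hline
$M_5=21$ & $\mu=210$ & $M_A=179$\\
$m_{10}=81$ & $m_5^2\simeq-(12)^2$ & $m_1^2\simeq0$\\
$A_0=0$ & $\tan\beta=4.0$ & $\lambda_6\sim10^{-3}$\\
\hline
\multicolumn{3}{|c|}{Sparticle masses (TeV)}\\
\hline
$m_{\tilde B}=0.45$ & $m_{\tilde\mu_1}=0.705$ & $m_{\tilde\mu_2}=0.792$\\
$m_{\tilde\tau_1}=2.8$ & $m_{\tilde\tau_2}=30$ & $m_{\tilde W}=18$\\
$m_{\tilde t_1}=93$ & $m_{\tilde t_2}=107$ & $m_{\tilde g}=37$\\
$m_{\tilde u_R}=23$ & $m_{\tilde d_R}=86$ & $m_{\tilde q_L}=87$\\
\hline
\multicolumn{3}{|c|}{Results}\\
\hline
$m_h=125.1$~GeV & $\Delta a_\mu=247\times10^{-11}$ & $S_E>570$\\
\hline
\end{tabular}
\caption{\it An FSU(5) point with both smuons above 700~GeV. Heavy masses are running masses. The values of $m_5^2$ and $m_1^2$ receive higher-order shifts of order $10^{-3}\mu^2$, and $M_{X1}$ is fixed by the bino mass.}
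\label{tab:point}
\end{table}

\section{Summary}

The measured Higgs mass does not force a small $\Delta a_\mu$ in minimal flipped SU(5). At large $\mu$, one negative Higgs mass-squared parameter lifts both the stops and the left-handed stau, because $y_\nu=y_t$. The mass of the $\mathbf{10}$ cancels the accompanying hypercharge $D$-term. With $m_h=125.1$~GeV and a long-lived vacuum, $\Delta a_\mu$ reaches about $500\times10^{-11}$, compared with $25\times10^{-11}$ found previously for $m_h>124$~GeV. It is about $250\times10^{-11}$ when the lighter smuon is seven times heavier than at the best point of~\cite{EENNO}. If the lattice-based Standard Model prediction holds, $g_\mu-2$ excludes FSU(5) spectra that the LHC searches leave open.

The construction has costs. The electroweak scale is tuned at the level $M_Z^2/\mu^2\sim10^{-7}$, the left-handed smuon mass squared is tuned to about a percent or less, and the lepton Yukawa matrices must be aligned. Following~\cite{EENNO}, we have not imposed the thermal relic density, which can be diluted by entropy production in FSU(5)~\cite{cosmo}. We do not claim to have found the maximum of $\Delta a_\mu$ over the whole parameter space. A two-loop numerical calculation would be needed to determine the GUT-scale inputs precisely.

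\end{document}
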